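# At most two blocks: a short proof of the coding theorems for duplications and one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Yehezkeally, Schwartz and Farnoud constructed codes that correct any number of tandem duplications of length $k$ and also detect or correct one substitution. Their proofs use separate case analyses for three problems. We derive all three coding theorems from one observation: a shortest pair of words that exhibits a given change of root contains at most two duplications in total. The same proof lowers the extra redundancy for detecting an arbitrary substitution from $O(\log(k^2n))$ to $\log_q(qk)$, and it removes the rate loss for correction. We also show that the criterion used in the original proof of the correction theorem is false for $k\ge5$.

## 1. Known results and what is new

### Definitions

Let $\Sigma$ be an abelian group of order $q\ge2$, and let $n\ge k\ge1$. A *duplication* turns $uvw$ into $uvvw$, where $|v|=k$. A *noisy duplication* is a duplication followed by one substitution in the new copy.

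We consider codes $C\subseteq\Sigma^n$ with a decoder that recovers the codeword after any number of duplications. Such a code is

- *1ND-detecting* if, when one of the duplications is noisy, the decoder returns the codeword or "error";
- *1S-detecting* if the same holds when one substitution occurs, at any position and any time;
- *1S-correcting* if, when one such substitution occurs, the decoder still returns the codeword.

The *derivative* [2, 3] of a word $x$ of length at least $k$ is
$$\Delta x=(x_j-x_{j-k})_{k<j\le|x|}.$$
We index its letters by $k+1,\dots,|x|$. The map $\phi(x)=x_1\cdots x_k\,\Delta x$ is a bijection. A word is *irreducible* if its derivative does not contain $0^k$. Let $\mathrm{Irr}(n)$ be the set of irreducible words of length $n$.

For $t\ge1$, *segment $t$* consists of the positions $tk+1,\dots,tk+k$. Let $w_t(x)$ be the number of nonzero letters of $\Delta x$ in segment $t$. Let $p$ be the least odd integer with $p\ge k$, and put
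$$F(x)=\sum_t w_t(x)f_t\in\mathbb Z_p^2,$$
where $f_t=(1,0),(0,1),(2,0),(0,2)$ for $t\equiv0,1,2,3\pmod 4$, respectively.

Finally, let $\mathcal W$ be the set of words in which any $k$ consecutive letters include at least two nonzero ones.

### The theorem

The main result of [1] consists of three coding theorems, one in each of its Sections III–V.

**Theorem 1 (Tang, Yehezkeally, Schwartz, Farnoud).**

**(A)** Every level set of $F$ in $\mathrm{Irr}(n)$ is 1ND-detecting. One of them has at least $|\mathrm{Irr}(n)|/p^2$ words.

**(B)** Let $\Sigma=\mathbb F_q$, $k\ge2$ and $r=\lceil\log_q(n(q-1)+1)\rceil$. In $\mathrm{Irr}(n)$, fix both $F(x)$ and the coset of $\phi(x)$ modulo the shortened $[n,n-r,3]$ Hamming code. Every resulting code is 1S-detecting. One of them has at least $|\mathrm{Irr}(n)|/(q^rp^2)$ words.

**(C)** For $k\ge2$ there are 1S-correcting codes $C\subseteq\Sigma^n$ with $\phi(C)\subseteq\mathcal W$ and
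$$\frac{\log_q|C|}{n}\ \ge\ 1-\frac2k\log_q\frac q{q-1}-o(1)\qquad(n\to\infty).$$

The codes in (A) and (B) are exactly those of [1]. That paper counts zeros instead of nonzero letters, which only relabels the level sets. It states (C) for prime powers $q$ and a special sequence of lengths. We need neither restriction.

### Previous proofs

The proof of (A) in [1] uses four lemmas on the effect of a noisy duplication and a three-case analysis of $F$. The proof of (B) uses a second classification, with two boundary cases and eighteen further subcases. The proof of (C) uses a third analysis, for words in $\mathcal W$. I know of no simpler proofs in the literature.

Tang and Farnoud [4] later corrected one *noisy duplication* without rate loss, using tables of the possible error patterns. They record (C) as the best known rate for an unrestricted substitution. For a different channel, with duplications of all lengths up to 3, Tang, Wang, Lou, Gabrys and Farnoud [5] corrected a constant number of edits without rate loss.

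### What is new

Lemma 3 below replaces all three analyses. It treats both substitution models together, has no boundary cases, and involves no calculation with run lengths. The complete proof of Theorem 1 is in Sections 2–4 and uses no lemma from [1] or [4]. It also gives the following stronger results.

**Theorem 2.** For all $q\ge2$ and $n\ge k\ge1$:

**(A′)** Let $K=2\lceil k/2\rceil$. Fixing $\sum_t w_t(x)\bmod 2$ and $\sum_t t\,w_t(x)\bmod K$ partitions $\mathrm{Irr}(n)$ into at most $2K$ codes, each 1ND-detecting.

**(B′)** Fixing $\sum_jx_j\in\Sigma$ and $\sum_t t\,w_t(x)\bmod k$ partitions $\mathrm{Irr}(n)$ into at most $qk$ codes, each 1S-detecting.

**(C′)** Every $U\subseteq\mathrm{Irr}(n)$ contains a 1S-correcting code with at least $|U|/D^2$ words, where $D=q(k+1)^2(n+4k)$.

The authors of [1] conjectured that their solutions (B) and (C) are suboptimal. Part (B′) removes the factor of order $n$ from the bound in (B). Part (C′), with $U=\mathrm{Irr}(n)$, removes the rate loss in (C).

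One intermediate theorem of [1] is false, and Section 5 gives a counterexample. Section 6 recovers the remaining size bounds of [1] and gives an explicit correcting code. Neither section is needed for Theorems 1 and 2.

## 2. How a substitution changes the root

We first recall roots [2]. A *block* of a word $X$ is an interval $B$ of $k$ positions on which $\Delta X$ vanishes. Equivalently, $X$ has a square $vv$ on $(B-k)\cup B$. Deleting the positions $B$ from $X$ undoes a duplication, and its effect on $\phi(X)$ is to delete the same positions. So a duplication inserts $0^k$ into the derivative and keeps the first $k$ letters of the word.

The *root* of $X$ is obtained by deleting disjoint blocks until every maximal run of zeros in $\Delta X$ has had its length reduced modulo $k$. The root is irreducible, and duplications do not change it.

Call irreducible words $x,y$ *neighbours* if they are the roots of words $X,Y$ of equal length that differ in exactly one position $i$. This relation is symmetric. Call $(X,Y)$ a *witness*, and call it *restricted* if $i>k$ and $(\Delta X)_i=0$.

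Suppose an irreducible word $x$ is sent and one substitution occurs. The words just before and just after the substitution form a witness for $x$ and the root of the received word. If the substitution is part of a noisy duplication, this witness is restricted.

For any witness, put $c=Y_i-X_i\ne0$. Then
$$\Delta Y\text{ arises from }\Delta X\text{ by adding }c\text{ at position }i\text{ and }-c\text{ at position }i+k, \tag{1}$$
where positions outside the derivative are ignored.

**Lemma 3 (at most two blocks).** Let $(X,Y)$ be a shortest witness, or a shortest restricted witness, for $x,y$. Let $\mathcal B_X$ and $\mathcal B_Y$ be families of disjoint blocks whose deletion turns $X$ into $x$ and $Y$ into $y$. Then each of these blocks contains $i$ or $i+k$, and no two of them contain the same one of these positions. In particular,
$$|\mathcal B_X|+|\mathcal B_Y|\le2.$$

*Proof.* By (1), a block of either word that avoids $i$ and $i+k$ is a block of both. Deleting it from both words gives a shorter witness. That witness is restricted if $(X,Y)$ is, because the letter $(\Delta X)_i$ survives. So every block contains $i$ or $i+k$.

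Blocks in the same family are disjoint. A block of $X$ and a block of $Y$ cannot share $i$ or $i+k$, because the two derivatives differ there. ∎

**Lemma 4.** If $x\ne y$ are neighbours of equal length, one of the following holds.

**(a)** They differ in exactly one position $i$. If they have a restricted witness, then also $i>k$ and $(\Delta x)_i=0$.

**(b)** Their first $k$ letters agree, and one derivative arises from the other by moving some nonzero letters $k$ places to the right, onto zeros. At least one letter moves, and the moved letters lie within $k-1$ consecutive positions.

Alternative (b) corresponds to the "$k$-switch error" of [1].

*Proof.* Apply Lemma 3, to a shortest restricted witness if there is one. Since $|x|=|y|$, the two families have equal size. If both are empty, then $(X,Y)=(x,y)$ and (a) holds.

Otherwise each family has one block. Since (b) is symmetric, we may assume that the block of $X$ contains $i$ and the block of $Y$ contains $i+k$. Then $i>k$, so the first $k$ letters agree. By (1),
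$$\Delta X=u\,0\,v\,c\,w,\qquad \Delta Y=u\,c\,v\,0\,w,\qquad |v|=k-1.$$
Deleting a block moves every later nonzero letter $k$ places to the left and fixes every earlier one. Hence the nonzero letters of $u$ stay in both words, those of $w$ move in both, and the displayed $c$ ends at position $i$ in both. The only difference is that the nonzero letters of $v$ move in $\Delta X$ and stay in $\Delta Y$. There is such a letter because $x\ne y$. ∎

## 3. Detection: proofs of (A), (B), (A′) and (B′)

For a code $C\subseteq\mathrm{Irr}(n)$, let the decoder return the root of the received word if that root lies in $C$, and "error" otherwise. It suffices to show that the checksums defining $C$ separate the pairs $x,y$ of Lemma 4. For 1ND-detection, only the restricted form of (a) arises.

Consider any checksum $\sum_tw_t(x)h_t$, with the $h_t$ in an abelian group.

In restricted (a), a zero of the derivative becomes nonzero in some segment $t$. At most one other letter changes, and it lies in segment $t+1$. So the checksum changes by
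$$h_t+\varepsilon h_{t+1},\qquad \varepsilon\in\{-1,0,1\}. \tag{2}$$

In (b), say $\alpha\ge1$ letters move from some segment $t$ to segment $t+1$, and $\beta\ge0$ letters move from segment $t+1$ to segment $t+2$. Up to sign, the checksum changes by
$$\alpha(h_{t+1}-h_t)+\beta(h_{t+2}-h_{t+1}),\qquad \alpha+\beta<k. \tag{3}$$

Neither situation can occur for $k=1$, since then $\Delta x$ has no zeros. So in evaluating (2) and (3) we may assume $k\ge2$ and $p\ge3$.

**(A)** Take $h_t=f_t$. The vectors $f_t$ and $f_{t+1}$ use different coordinates, and their nonzero entries are units modulo $p$. So (2) is nonzero. In (3), the coordinate used by $f_{t+1}$ is a unit times $\alpha-\beta$, which vanishes only if $\alpha=\beta$. In that case the other coordinate is $\pm\alpha$, which is nonzero modulo $p$.

**(B)** As just shown, $F$ changes in (b). In (a), the words $\phi(x)$ and $\phi(y)$ differ in one or two positions, so they lie in different cosets.

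**(A′)** Take $h_t=(1,t)\in\mathbb Z_2\times\mathbb Z_K$. In (2), the first coordinate is $1$ if $\varepsilon=0$. If $\varepsilon=\pm1$, the second coordinate is odd, hence nonzero because $K$ is even. In (3), the second coordinate is $\alpha+\beta\ne0$.

**(B′)** In (a), the sum of the letters changes. In (b), take $h_t=t\in\mathbb Z_k$. Then (3) equals $\alpha+\beta\ne0$.

The size bounds follow by choosing a largest class. ∎

## 4. Correction: proofs of (C′) and (C)

We use Gilbert's greedy argument. It was applied to roots, for a different channel, in [5].

**(C′)** Let $x$ be irreducible of length $m$, and let $N[x]$ consist of $x$ and its neighbours. By Lemma 3, a shortest witness for $x$ and a neighbour $y$ has length at most $m+2k$. In particular $|y|\le m+2k$.

Given $x$, the data $(i,c,\mathcal B_X)$ determine $y$. Indeed, restoring zeros at the positions covered by $\mathcal B_X$ turns $\phi(x)$ into $\phi(X)$, and $i,c$ then give $Y$. There are at most $m+2k$ choices of $i$ and $q-1$ choices of $c$. For each of $i$ and $i+k$, the family $\mathcal B_X$ uses at most one of the $k$ intervals of length $k$ through that position, and it has no other members. Therefore
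$$|N[x]|\le 1+(q-1)(k+1)^2(m+2k)\le q(k+1)^2(m+2k).$$

Suppose $x,x'\in U$ can produce the same output, with root $y$. Then $y\in N[x]$ and, by symmetry, $x'\in N[y]$. Both sets have at most $D$ elements. So each $x$ is confusable with at most $D^2$ words of $U$, counting itself. Repeatedly choose a remaining word and discard all words confusable with it. This gives a 1S-correcting code with at least $|U|/D^2$ words.

**(C)** As in [1], let $U$ consist of the words $x$ with $\phi(x)_j\ne0$ whenever $j\equiv0$ or $-1\pmod k$. Then $\phi(U)\subseteq\mathcal W$ and $U\subseteq\mathrm{Irr}(n)$. At most $(2n+1)/k$ positions are constrained, so
$$|U|\ge q^n(1-1/q)^{(2n+1)/k}.$$
Now apply (C′), noting that $\log_qD=O(\log n)$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. A counterexample to the original correction criterion

In Section V-A of the arXiv version of [1], the following statement appears as a theorem, and (C) is deduced from it:

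> If $C$ corrects a single substitution and $\Delta x\in\mathcal W$ for every $x\in C$, then $C$ is 1S-correcting.

**Proposition 5.** This statement is false for every $k\ge5$ and every $q\ge2$.

*Proof.* Let $1$ denote a nonzero letter, and take
$$x=0^k1^{2k-2},\qquad x'=0^{2k-2}1^k.$$
Their Hamming distance is $k-2\ge3$, so $\{x,x'\}$ corrects a single substitution. Their derivatives $1^k0^{k-2}$ and $0^{k-2}1^k$ lie in $\mathcal W$. But one duplication followed by one substitution gives
$$x\to0^{2k}1^{2k-2}\to0^{2k-1}1^{2k-1},\qquad x'\to0^{2k-2}1^{2k}\to0^{2k-1}1^{2k-1}.$$
So the two codewords have a common output. ∎

The decoder in [1] removes a window of weight one from the received derivative. Here that derivative is $0^{k-1}1^k0^{k-1}$, which has two such windows, and the choice between them matters. Section 4 shows that (C) is nevertheless true.

## 6. Complements

### 6.1 The remaining size bounds of [1]

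Let $k\ge2$ and
$$M=\sum_{j=0}^{\lfloor n/k\rfloor-1}|\mathrm{Irr}(n-jk)|.$$
We use two elementary facts from [1, 2].

First, every code of length $n$ that corrects duplications has at most $M$ words. Indeed, two words with the same root have a common descendant, obtained by extending each run of zeros in the derivative to the larger of its two lengths.

Second, $M\le2|\mathrm{Irr}(n)|$. To see this, append to the derivative of an irreducible word any $k$ letters of which the first is nonzero. This gives
$$|\mathrm{Irr}(m+k)|\ge(q-1)q^{k-1}|\mathrm{Irr}(m)|\ge2|\mathrm{Irr}(m)|,$$
and summing a geometric series proves the claim.

Thus the largest codes in (A′) and (B′) have optimal size up to the factors $4(k+1)$ and $2qk$, and (C′) attains the optimal asymptotic rate. The three lower bounds for 1ND-detecting codes in [1] also follow.

- **Size $M/(2(k+1)^2)$.** This follows from (A), since $p\le k+1$.

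- **Size $M/(4(n-k))$ for $n\ge2k$.** It suffices that (A′) has at most $2(n-k)$ nonempty classes. If $n>2k$, then $2K\le2(k+1)\le2(n-k)$. If $n=2k$, the class depends only on $w_1\in\{1,\dots,k\}$.

- **An explicit code of size $|\mathrm{Irr}(n-4k)|\ge M/(2q^{4k})$ for $n\ge5k$.** Following [1], put four segments $0^{k-w_t}1^{w_t}$, with $1\le w_t\le k$, in front of the derivative of a word in $\mathrm{Irr}(n-4k)$. The result is irreducible and determines the original word. The sums $w_1+2w_3$ and $w_4+2w_2$ range independently over the $3k-2\ge p$ integers from $3$ to $3k$. So the $w_t$ can be chosen to give any prescribed value of $F$, and (A) applies. The inequality holds because $|\mathrm{Irr}(n)|\le q^{4k}|\mathrm{Irr}(n-4k)|$.

### 6.2 An explicit correcting code

Lemma 3 also gives a correcting code defined by checksums, at the cost of a larger multiple of $\log n$ in redundancy.

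**Lemma 6.** If $x,y$ are neighbours and $|x|<|y|$, then $x$ arises from $y$ by deleting $k$ or $2k$ consecutive letters.

*Proof.* In Lemma 3 we have $|\mathcal B_X|>|\mathcal B_Y|$, so $\mathcal B_Y$ is empty and $Y=y$. It therefore suffices to obtain $x$ from $X$ by deleting an interval that contains $i$. Note that deleting any $k$ consecutive letters from a square $vv$ with $|v|=k$ leaves $v$.

If $\mathcal B_X=\{B\}$, delete whichever of $B$ and $B-k$ contains $i$.

Otherwise $\mathcal B_X$ consists of $B=[a,a+k)$, containing $i$, and $B'=[b,b+k)$, containing $i+k$. Then $a+k\le b<a+2k$, so $B+k$ lies inside the square on $(B'-k)\cup B'$. Deleting $B+k$ thus has the same effect as deleting $B'$. Hence deleting $[a,a+2k)$ from $X$ gives $x$. ∎

Label the letters by $0,\dots,q-1$. We use the following theorem of Tenengolts [6]: two explicit checksums partition $\Sigma^m$ into at most $qm$ codes, each correcting one insertion or deletion. We interleave these codes, a standard device also used in [4]. The *$b$-rows* of $x$ are the $b$ words $x_sx_{s+b}x_{s+2b}\cdots$, for $1\le s\le b$.

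**Proposition 7.** Let $n\ge2k$. Fix the Tenengolts class of every $k$-row and every $2k$-row. For each $k$-row $(a_j)$, fix also the integers $\sum_j a_j$ and $\sum_j ja_j$. This partitions $\mathrm{Irr}(n)$ into at most $(qn)^{6k}$ codes, each 1S-correcting.

*Proof.* There are at most $(qn)^{3k}(qn\cdot qn^2)^k\le(qn)^{6k}$ classes. Let $x$ be sent, let $y$ be the root of the received word, and put $b=\bigl||y|-n\bigr|$.

If $b>0$, Lemma 6 shows that $b\in\{k,2k\}$ and that every $b$-row has suffered one insertion or deletion. The Tenengolts decoders recover these rows.

If $b=0$, then $y=x$ or Lemma 4 applies. By (1), moving a letter of the derivative between positions $j$ and $j+k$ changes only the $j$-th letter of the word. So every $k$-row has suffered at most one substitution. A change of $\delta\ne0$ at index $j$ of a row changes its two sums by $\delta$ and $j\delta$, which identifies the error. ∎

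For fixed $q$ and $k\ge2$, a largest class therefore has the optimal asymptotic rate.

## References

[1] Y. Tang, Y. Yehezkeally, M. Schwartz and F. Farnoud, Single-error detection and correction for duplication and substitution channels, *IEEE Trans. Inform. Theory* 66 (2020), 6908–6919. arXiv:1911.05413.

[2] S. Jain, F. Farnoud, M. Schwartz and J. Bruck, Duplication-correcting codes for data storage in the DNA of living organisms, *IEEE Trans. Inform. Theory* 63 (2017), 4996–5010. arXiv:1606.00397.

[3] F. Farnoud, M. Schwartz and J. Bruck, The capacity of string-duplication systems, *IEEE Trans. Inform. Theory* 62 (2016), 811–824.

[4] Y. Tang and F. Farnoud, Error-correcting codes for noisy duplication channels, arXiv:2008.08174.

[5] Y. Tang, S. Wang, H. Lou, R. Gabrys and F. Farnoud, Low-redundancy codes for correcting multiple short-duplication and edit errors, arXiv:2208.02330.

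[6] G. Tenengolts, Nonbinary codes, correcting single deletion or insertion, *IEEE Trans. Inform. Theory* 30 (1984), 766–769.
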